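\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dv}{{\rm div}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{Transmission eigenvalue-free regions without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of Vodev's theorem on regions free of interior transmission eigenvalues, in a somewhat stronger form. Rellich's identity and the spectral theorem replace the parametrix and the pseudo-differential calculus.

\section{Introduction and statement of results}

Fix a bounded connected domain $\Omega\subset{\bf R}^d$, $d\ge 2$, whose boundary $\Gamma$ is smooth, but not necessarily connected, and has outward unit normal $\nu$. Given positive functions $c_1,c_2,n_1,n_2\in C^\infty(\overline\Omega)$, consider the system
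$$\left\{
\begin{array}{ll}
\dv(c_j\nabla u_j)+\lambda n_ju_j=0&\mbox{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2&\mbox{on }\Gamma.
\end{array}\right.\eqno{(1.1)}$$
The transmission eigenvalues are the numbers $\lambda\in{\bf C}\setminus\{0\}$ for which it has a non-zero solution with $u_1,u_2\in H^1(\Omega)$. Vodev \cite{V1} showed that they avoid large parts of the plane when
$$c_1n_1\neq c_2n_2\quad\mbox{at every point of }\Gamma.\eqno{(1.2)}$$
We reprove his two theorems by elementary means. For a constant $C>0$ put
$$\Lambda^+=\left\{\re\lambda\ge 0,\ |\im\lambda|\ge C(\re\lambda+1)^{3/4}\right\},\qquad
\Lambda^-=\left\{\re\lambda\le 0,\ |\lambda|\ge C\right\}.$$

\begin{Theorem}
Suppose that (1.2) holds and that
$$c_1=c_2,\quad\partial_\nu c_1=\partial_\nu c_2\quad\mbox{on }\Gamma.\eqno{(1.3)}$$
If $C$ is large enough, $\Lambda^+\cup\Lambda^-$ contains no transmission eigenvalue.
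\end{Theorem}

When $c_1$ and $c_2$ differ on the boundary, the result in the left half-plane depends on a sign.

\begin{Theorem}
Suppose that (1.2) holds and that
$$c_1\neq c_2\quad\mbox{at every point of }\Gamma.\eqno{(1.4)}$$
If $C$ is large enough, $\Lambda^+$ contains no transmission eigenvalue. The same is true of $\Lambda^-$ when
$$(c_1-c_2)(c_1n_1-c_2n_2)>0\quad\mbox{on }\Gamma.\eqno{(1.5)}$$
When instead
$$(c_1-c_2)(c_1n_1-c_2n_2)<0\quad\mbox{on }\Gamma,\eqno{(1.6)}$$
there is $\beta>0$ such that the transmission eigenvalues in $\Lambda^-$ satisfy
$$|\im\lambda|\le \exp\left(-\beta|\lambda|^{1/2}\right).\eqno{(1.7)}$$
These eigenvalues are real if, moreover, $c_1-c_2$ has the same sign on all components of $\Gamma$.
\end{Theorem}

\noindent
{\bf Remark 1.} These statements contain Theorems 1.1 and 1.2 of \cite{V1}. There the exponent in $\Lambda^+$ is $\frac34+\varepsilon$ under (1.3) and $\frac45$ under (1.4). The latter is lowered to $\frac34+\varepsilon$ if $n_1/c_1-n_2/c_2$ vanishes either nowhere or everywhere on $\Gamma$. Under (1.6) the region obtained in \cite{V1} is $\re\lambda\le0$, $|\im\lambda|\ge C_N(|\re\lambda|+1)^{-N}$ for every $N$. By (1.7) it is free of eigenvalues if $C_N$ is large.

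\noindent
{\bf Remark 2.} To our knowledge, two points are new. One is the exponent $\frac34$ under (1.4) with no assumption on $n_j/c_j$. The other is the last part of Theorem 1.2; an exponential bound is announced in Remark 3 of \cite{V1} for analytic data only.

If $n_1=n_2$ on $\Gamma$, then (1.2) implies (1.4) and (1.5). So we also recover the corollary stated in \cite{V1}.

\begin{corol}
If (1.2) holds and $n_1=n_2$ on $\Gamma$, then for large $C$ the set $\Lambda^+\cup\Lambda^-$ contains no transmission eigenvalue.
\end{corol}

Earlier eigenvalue-free regions were found in \cite{HKOP} and \cite{LV}, and such regions control the remainder in the Weyl law \cite{PV}. The proof in \cite{V1} builds a parametrix to all orders, with a complex phase and symbols which degenerate at the glancing set (see \cite{V3} for a correction to the transport equations). In \cite{V2} Vodev gave a simpler argument in the right half-plane, which uses a priori estimates near the glancing set and parametrices in the hyperbolic and elliptic regions. It gives the larger region $|\im\lambda|\ge C|\lambda|^{1/2}$ if $c_1\equiv c_2\equiv1$ or (1.6) holds. It gives the same up to a logarithm under (1.5) if $n_1/c_1\ne n_2/c_2$ on $\Gamma$, but does not apply to the remaining cases of (1.5). We do not recover these larger regions. In \cite{V4} a one-term parametrix is used for rough coefficients, at the price of regions smaller than those of \cite{V1}.

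As in all these papers of Vodev, we approximate the Dirichlet-to-Neumann maps and then show that their difference is injective. The approximation is obtained differently. Rellich's identity, applied to two solutions and {\it without complex conjugation}, says that the square of the Dirichlet-to-Neumann map is a differential operator, up to an error bounded by the energy of the solutions. This energy is also the rate at which the semigroup generated by the map dissipates the norm. Integrating the error along the semigroup therefore allows us to extract the square root with no loss (Section 3). The square roots belonging to the two media almost commute (Section 2). Multiplying their difference by their sum then leaves a differential operator on $\Gamma$, which we pair with the eigenfunction (Section 4). No symbols or decomposition of phase space occur.

The ingredients have the following sources. The comparison of the Dirichlet-to-Neumann map with the root of the boundary Laplacian through Rellich's identity is due to H\"ormander in the self-adjoint case; see \cite{GKLP}. A sesquilinear identity of the same kind is used near the glancing set in \cite{V2}. The coercivity identity (3.2) is that of Bamberger and Ha Duong \cite{BH}. Solving an operator equation $AX+XB=Y$ by semigroups goes back to Heinz \cite{He}. The fourth-order equation in Lemma 4.1 is a standard device in the subject \cite{RS}, and Lemma 4.3 is an Agmon estimate \cite{Ag}. Proposition 2.3 is an operator version of formula (5.6) of \cite{V1}, and the idea of differentiating in the spectral parameter under (1.6) also comes from \cite{V1}.

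Apart from Sobolev spaces, the spectral theorem and regularity for second-order elliptic problems, we use three classical facts.
\begin{itemize}
\item[(F1)] Let $V$ be a Hilbert space densely and continuously embedded in a Hilbert space ${\cal H}$. If $T$ is the operator in ${\cal H}$ defined by a bounded coercive sesquilinear form on $V$, then $e^{-tT}$ is an analytic contraction semigroup. In particular it maps ${\cal H}$ into $D(T^2)$ for $t>0$ (\cite{Ka}, Chapters VI and IX).
\item[(F2)] If $W\in H^2_0(\Omega)$ and $\Delta^2W\in L^2(\Omega)$, then $W\in H^4(\Omega)$ and $\|W\|_{H^4}\le C\|\Delta^2W\|_{L^2}$ (\cite{LM}, Chapter 2).
\item[(F3)] For bounded non-negative self-adjoint operators, $G^2\ge H^2$ implies $G\ge H$ (L\"owner and Heinz \cite{He}).
\end{itemize}

\section{Square roots of Laplacians on the boundary}

Our parameters are $0<h\le1$ and $\zeta\in{\bf C}\setminus(-\infty,0]$ with $\frac12\le|\zeta|\le2$; later we will have $\lambda=-\zeta/h^2$. Square roots are taken with positive real part, and
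$$\omega=\sqrt\zeta,\qquad\theta=\re\omega>0.$$
Constants $C$, and those implied by $\lesssim$, do not depend on $h$, $\zeta$ or the functions being estimated.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Gamma)$, and $\|f\|_s=\|(1-h^2\Delta_\Gamma)^{s/2}f\|$. The notation $Y=O_k(\delta)$ means that $\|Yf\|_s\le C_s\delta\|f\|_{s+k}$ for every real $s$. If $P$ is a fixed differential operator of order $k$ on $\Gamma$, then $h^kP=O_k(1)$.

Let $(c,n)$ be one of the pairs $(c_j,n_j)$; the index $j$ is added to the notation when needed. Set $a=\sqrt{cn}\,|_\Gamma$ and
$$L=-h^2a^{-1}\dv_\Gamma\left(c^2a^{-1}\nabla_\Gamma\right),\qquad S=(L+\zeta)^{1/2},\qquad A=aS.$$
The operator $L$ is non-negative and self-adjoint in ${\cal H}=L^2(\Gamma,a\,dx)$, and $S$ is defined by the spectral theorem. The norm $\|(1+L)^{s/2}f\|_{\cal H}$ is equivalent to $\|f\|_s$ uniformly in $h$. This follows from elliptic regularity for $s=0,2,4,\dots$, and from interpolation and duality for other $s$. In particular $S=O_1(1)$. Since $L$ has real coefficients, $S$ is symmetric for the {\it bilinear} form
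$$(f,g)=\int_\Gamma afg.$$

\begin{lemma}
Let $\mu\ge0$, $\sigma=\sqrt{\mu+\zeta}$ and $\eta=\exp(-\frac i2\arg\omega)$. Then
$$\re(\overline\omega\sigma)\ge\theta(\mu+|\zeta|)^{1/2},\eqno{(2.1)}$$
$$\re(\eta\sigma)\ge C^{-1}\theta^{1/2}(\mu+1)^{1/2}.\eqno{(2.2)}$$
\end{lemma}

{\it Proof.} We have $\re(\overline\omega\sigma^2)=\theta(\mu+|\zeta|)$ and $2\sigma\,\re\sigma=\sigma^2+|\sigma|^2$. Hence
$$2\,\re\sigma\;\re(\overline\omega\sigma)=\theta(\mu+|\zeta|+|\sigma|^2)\ge2\theta|\sigma|(\mu+|\zeta|)^{1/2},$$
which gives (2.1). The first identity also gives $|\omega||\sigma|^2\ge\theta(\mu+|\zeta|)$. Since $\arg\sigma$ lies between $0$ and $\arg\omega$, we have $|\arg(\eta\sigma)|\le\pi/4$, and (2.2) follows.
\eproof

\begin{lemma}
Let $Y$ be a continuous operator on $C^\infty(\Gamma)$ with $[L,Y]=O_k(\delta)$. Then $[S,Y]=O_{k-1}(\delta\theta^{-1/2})$.
\end{lemma}

{\it Proof.} For smooth $f,g$ put $f_t=e^{-t\eta S}f$ and $g_t=e^{-t\eta S}g$. By (2.2) and the spectral theorem these tend to zero in $C^\infty(\Gamma)$ as $t\to\infty$, and for every real $r$
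$$\int_0^\infty\|f_t\|_{r+1/2}^2\,dt\le C_r\theta^{-1/2}\|f\|_r^2.$$
The operator $Z=[S,Y]$ satisfies $SZ+ZS=[L,Y]$, so $\frac d{dt}(Zf_t,g_t)=-\eta([L,Y]f_t,g_t)$. Therefore
$$|(Zf,g)|\le C_s\delta\int_0^\infty\|f_t\|_{s+k-1/2}\|g_t\|_{1/2-s}\,dt\le C_s'\delta\theta^{-1/2}\|f\|_{s+k-1}\|g\|_{-s}.$$
\eproof

Since $[L,\psi]=O_1(h)$ for $\psi\in C^\infty(\Gamma)$ and $[L_2,L_1]=O_3(h)$, the lemma gives $[S,\psi]=O_0(h\theta^{-1/2})$ and $[S_2,L_1]=O_2(h\theta^{-1/2})$. Applying it once more, with $L=L_1$ and $Y=S_2$, we arrive at
$$[S_j,\psi]=O_0(h/\theta),\qquad[S_1,S_2]=O_1(h/\theta).\eqno{(2.3)}$$

\begin{prop}
Assume (1.2) and let $b=(c_1^2-c_2^2)/(a_1^2-a_2^2)$ on $\Gamma$. Then
$$(A_1+A_2)(A_1-A_2)=(a_1^2-a_2^2)\left(\zeta-h^2\dv_\Gamma\, b\nabla_\Gamma\right)+O_1(h/\theta).$$
\end{prop}

{\it Proof.} By (2.3), modulo $O_1(h/\theta)$ the operators $A_1$ and $A_2$ commute and $A_j^2$ equals $a_j^2(L_j+\zeta)$. It remains to note that $a_j^2L_j=-h^2c_j^2\Delta_\Gamma+O_1(h)$ and $h^2b\Delta_\Gamma=h^2\dv_\Gamma\,b\nabla_\Gamma+O_1(h)$.
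\eproof

\section{Approximation of the Dirichlet-to-Neumann map}

We now study the boundary value problem
$$-h^2\dv(c\nabla u)+\zeta nu=0\quad\mbox{in }\Omega,\qquad u=f\quad\mbox{on }\Gamma.\eqno{(3.1)}$$
For $u,v\in H^1(\Omega)$ set
$$B(u,v)=\frac1h\int_\Omega\left(h^2c\,\nabla u\cdot\nabla v+\zeta nuv\right),\qquad
\en{u}^2=\frac1h\int_\Omega\left(c|h\nabla u|^2+|\zeta|n|u|^2\right).$$
Then $\re(\overline\omega B(u,\overline u))=\theta\en{u}^2$. By the Lax--Milgram lemma, (3.1) has a unique solution $u=Kf\in H^1(\Omega)$ for each $f\in H^{1/2}(\Gamma)$. The Dirichlet-to-Neumann map ${\cal N}f=hc\,\partial_\nu u|_\Gamma$ is bounded from $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$ and holomorphic in $\zeta$. By Green's formula, $\int_\Gamma({\cal N}f)v=B(Kf,v)$ for all $v\in H^1(\Omega)$. Thus $N=a^{-1}{\cal N}$ is symmetric for $(\cdot,\cdot)$, and
$$p(f):=\re\left(\overline\omega\,(Nf,\overline f)\right)=\re\left(\overline\omega\langle{\cal N}f,f\rangle\right)=\theta\en{Kf}^2.\eqno{(3.2)}$$

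\begin{lemma}
For $f\in C^\infty(\Gamma)$ and $g\in H^{3/2}(\Gamma)$,
$$\left|(Nf,Ng)-(S^2f,g)\right|\le\frac{Ch}\theta\,p(f)^{1/2}p(g)^{1/2}.\eqno{(3.3)}$$
\end{lemma}

{\it Proof.} The functions $u=Kf$ and $v=Kg$ belong to $H^2(\Omega)$. Choose a smooth real vector field $X$ on $\overline\Omega$ which equals $(c/a)\nu$ on $\Gamma$, and let
$$J=h^2c\left((X\cdot\nabla u)\nabla v+(X\cdot\nabla v)\nabla u\right)-\left(h^2c\,\nabla u\cdot\nabla v+\zeta nuv\right)X.$$
Since $u$ and $v$ solve the same equation,
$$\dv J=h^2c\sum_{k,l}\partial_kX_l\left(\partial_lu\,\partial_kv+\partial_ku\,\partial_lv\right)-h^2\dv(cX)\nabla u\cdot\nabla v-\zeta\,\dv(nX)uv.$$
Hence $|\int_\Omega\dv J|\le Ch\en{u}\,\en{v}$, which by (3.2) is the right-hand side of (3.3). On the boundary,
$$J\cdot\nu=a^{-1}{\cal N}f\,{\cal N}g-h^2c^2a^{-1}\nabla_\Gamma f\cdot\nabla_\Gamma g-\zeta afg.$$
The integral of this function over $\Gamma$ is $(Nf,Ng)-((L+\zeta)f,g)$.
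\eproof

\begin{Theorem}
If $\theta^2\ge h$, then for all $f\in H^{1/2}(\Gamma)$ we have ${\cal N}f-Af\in L^2(\Gamma)$ and
$$\|{\cal N}f-Af\|\le\frac{Ch}\theta\|f\|.\eqno{(3.4)}$$
\end{Theorem}

{\it Proof.} By density it is enough to consider smooth $f$. Put $p_0(f)=\re(\overline\omega\,(Sf,\overline f))$. By (2.1),
$$p_0(f)\ge\theta\|(L+|\zeta|)^{1/4}f\|_{\cal H}^2\ge\theta|\omega|\,\|f\|_{\cal H}^2.\eqno{(3.5)}$$
In particular $p_0$ controls the square of the $H^{1/2}$ norm, so there is a smallest $\kappa<\infty$ with $p\le\kappa^2p_0$ on $C^\infty(\Gamma)$. For the moment $\kappa$ may depend on $h$ and $\zeta$.

By (3.2) and the trace theorem, the form $\overline\omega(Nf,\overline g)$ is coercive on $H^{1/2}(\Gamma)$. So (F1) allows us to define, for $f\in C^\infty(\Gamma)$ and $g\in{\cal H}$,
$$f_t=e^{-t\overline\omega S}f,\qquad g_t=e^{-t\overline\omega N}g.$$
The function $f_t$ is smooth and, by (2.1), tends to zero in $C^\infty(\Gamma)$ as $t\to\infty$. For $t>0$ we have $Ng_t\in D(N)\subset H^{1/2}(\Gamma)$, so $g_t\in H^{3/2}(\Gamma)$ by regularity for the Neumann problem. The derivatives of $\|f_t\|_{\cal H}^2$ and $\|g_t\|_{\cal H}^2$ are $-2p_0(f_t)$ and $-2p(g_t)$. Hence
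$$\int_0^\infty p_0(f_t)\,dt\le\frac12\|f\|_{\cal H}^2,\qquad\int_0^\infty p(g_t)\,dt\le\frac12\|g\|_{\cal H}^2.\eqno{(3.6)}$$

The function $F(t)=((N-S)f_t,g_t)$ is continuous for $t\ge0$ and tends to zero at infinity. As $N$ is symmetric, two terms cancel in its derivative:
$$F'(t)=-\overline\omega\left[((N-S)Sf_t,g_t)+((N-S)f_t,Ng_t)\right]=-\overline\omega\left[(Nf_t,Ng_t)-(S^2f_t,g_t)\right].$$
By (3.3), $|F'(t)|\le C\kappa h\theta^{-1}p_0(f_t)^{1/2}p(g_t)^{1/2}$. Integrating and using (3.6), we get $|F(0)|\le C\kappa h\theta^{-1}\|f\|_{\cal H}\|g\|_{\cal H}$, that is,
$$\|(N-S)f\|_{\cal H}\le\frac{C\kappa h}\theta\|f\|_{\cal H}.\eqno{(3.7)}$$

It remains to bound $\kappa$. By (3.7) and (3.5),
$$p(f)\le p_0(f)+|\omega|\frac{C\kappa h}\theta\|f\|_{\cal H}^2\le\left(1+\frac{C\kappa h}{\theta^2}\right)p_0(f).$$
Since $\theta^2\ge h$, the minimality of $\kappa$ gives $\kappa^2\le1+C\kappa$. So $\kappa\le1+C$, and (3.7) becomes (3.4).
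\eproof

\section{Eigenvalue-free regions}

Assume (1.2) and one of (1.3), (1.4). To prove Theorems 1.1 and 1.2 we need only consider transmission eigenvalues $\lambda\notin[0,\infty)$ with $|\lambda|$ large. Write $\lambda=-\zeta/h^2$ with $\frac12\le|\zeta|\le2$, so that $h$ is small. Let $(u_1,u_2)\ne(0,0)$ solve (1.1) and let $f$ be the common trace of $u_1$ and $u_2$. Then $u_j=K_jf$, so $f\ne0$, and ${\cal N}_1f={\cal N}_2f$.

Suppose that $\theta^2\ge h$. Theorem 3.2 gives $\|(A_1-A_2)f\|\lesssim h\theta^{-1}\|f\|$. Applying $A_1+A_2=O_1(1)$ and using Proposition 2.3, we obtain
$$\left\|\left(\zeta-h^2\dv_\Gamma\,b\nabla_\Gamma\right)f\right\|_{-1}\le\frac{Ch}\theta\|f\|.\eqno{(4.1)}$$
To pair this with $f$ we need a bound for $\|f\|_1$.

\begin{lemma}
Let $h$ be small and $\theta^2\ge h$. Then $f\in H^1(\Gamma)$. We have $\|f\|_1\le C\|f\|$ under (1.4), and $\|f\|_1\le C\theta^{-1}\|f\|$ under (1.3).
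\end{lemma}

{\it Proof.} Under (1.4) the function $b$ has no zeros, and (4.1) gives $\|h^2\dv_\Gamma\,b\nabla_\Gamma f\|_{-1}\lesssim\|f\|$. So $f\in H^1(\Gamma)$ by ellipticity. The sign of $b$ is locally constant, and pairing with $({\rm sign}\,b)f$ yields $\|h\nabla_\Gamma f\|^2\lesssim\|f\|\,\|f\|_1$. This proves the first bound.

Now assume (1.3). Write $\|v\|_{H^k_h}=\sum_{|\alpha|\le k}\|(h\partial)^\alpha v\|_{L^2}$ and $E=\en{u_1}+\en{u_2}$. The functions $U_j=\sqrt{c_j}\,u_j$ satisfy $\|U_j\|_{H^1_h(\Omega)}\lesssim h^{1/2}E$ and
$$h^2\Delta U_j=q_jU_j,\qquad q_j=\zeta\,\frac{n_j}{c_j}+h^2\,\frac{\Delta\sqrt{c_j}}{\sqrt{c_j}}.$$
By (1.3) they have the same Cauchy data on $\Gamma$. Thus $W=U_1-U_2$, whose Laplacian is in $L^2$, belongs to $H_0^2(\Omega)$. Moreover, $h^4\Delta^2W$ is the difference of the two functions
$$h^2\Delta(q_jU_j)=q_j^2U_j+2h^2\nabla q_j\cdot\nabla U_j+h^2(\Delta q_j)U_j,$$
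whose $L^2$ norms are $O(h^{1/2}E)$. By (F2),
$$\|W\|_{H^4_h(\Omega)}\lesssim\|W\|_{L^2(\Omega)}+h^4\|W\|_{H^4(\Omega)}\lesssim h^{1/2}E.$$
By (1.2) and (1.3), for small $h$ the function $|q_1-q_2|$ is bounded from below in a fixed neighbourhood $V\subset\Omega$ of $\Gamma$. Since
$$(q_1-q_2)U_2=h^2\Delta W-q_1W,\qquad U_1=U_2+W,$$
we get $\|u_j\|_{H^2_h(V)}\lesssim h^{1/2}E$. The trace inequality $\|v|_\Gamma\|\lesssim h^{-1/2}\|v\|_{H^1_h(V)}$, applied to $u_j$ and $h\nabla u_j$, now gives
$$\|f\|_1+\|{\cal N}_jf\|\lesssim E.$$
Finally, (3.2) yields $\theta E^2\lesssim E\|f\|$. Hence $\|f\|_1\lesssim E\lesssim\theta^{-1}\|f\|$.
\eproof

Pairing (4.1) with $f$, we find that for $\theta^2\ge h$
$$\left|\zeta+\|f\|^{-2}\int_\Gamma b\,|h\nabla_\Gamma f|^2\right|\le\frac{Ch}\theta\,\frac{\|f\|_1}{\|f\|}.\eqno{(4.2)}$$
Under (1.3) we have $b=0$, and under (1.4) we take the imaginary part. With Lemma 4.1 this gives
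$$\theta^2\le Ch\quad\mbox{under (1.3)},\qquad\theta\,|\im\zeta|\le Ch\quad\mbox{under (1.4)}.\eqno{(4.3)}$$
Both inequalities also hold when $\theta^2<h$, because $|\im\zeta|=2\theta|\im\omega|$. We now take $h=|\lambda|^{-1/2}$, so that $|\zeta|=1$, and treat the two half-planes separately.

\medskip

Case 1. $\re\lambda\ge0$. Here $|\im\omega|\ge1/\sqrt2$, so $\theta\le|\im\zeta|\le2\theta$. Either inequality in (4.3) then gives $\theta^2\le Ch$, whence
$$|\im\lambda|=h^{-2}|\im\zeta|\lesssim h^{-3/2}=|\lambda|^{3/4}.$$
For large $|\lambda|$ this forces $|\lambda|\le2\,\re\lambda$. The assertions about $\Lambda^+$ follow.

\medskip

Case 2. $\re\lambda\le0$. Here $\re\zeta\ge0$ and $\theta^2\ge\frac12$. Under (1.3) this contradicts (4.3) for small $h$. Under (1.5) we have $b>0$, so the left-hand side of (4.2) is at least $1$, while the right-hand side is $O(h)$. In both situations $\Lambda^-$ is free of eigenvalues.

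\medskip

Only Case 2 under (1.6) is left. By (4.3) we have $|\im\lambda|\lesssim|\lambda|^{1/2}$. We may therefore change the normalization to $h=|\re\lambda|^{-1/2}$, and then
$$\zeta=1+i\tau,\qquad\tau\in{\bf R},\qquad|\tau|\le Ch.$$
Lemma 4.1 gives $\|f\|_1\lesssim\|f\|$. Since $\|f\|\le\|f\|_{-1/2}^{2/3}\|f\|_1^{1/3}$, it follows that
$$\|f\|_1\lesssim\|f\|\lesssim\|f\|_{-1/2}.\eqno{(4.4)}$$
Let $\gamma={\rm sign}(a_1-a_2)$, a locally constant function on $\Gamma$. Keeping $h$ and $f$ fixed, replace $\zeta$ by a variable $w$ in the disc $|w-1|\le\frac12$, and define the holomorphic functions
$$\Phi(w)=\left\langle({\cal N}_1(w)-{\cal N}_2(w))f,\gamma f\right\rangle,\qquad
\Phi_0(w)=\left\langle(A_1(w)-A_2(w))f,\gamma f\right\rangle.$$
In this disc $(\re\sqrt w)^2\ge\frac12$. So $|\Phi-\Phi_0|\lesssim h\|f\|^2$ by Theorem 3.2, and $|\Phi_0|\lesssim\|f\|^2$ by (4.4). Taylor's formula and Cauchy's inequalities give
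$$0=\Phi(1+i\tau)=\Phi(1)+i\tau\Phi_0'(1)+O\left(h|\tau|\right)\|f\|^2.\eqno{(4.5)}$$
We estimate the two main terms in turn.

\begin{lemma}
For small $h$ the number $\Phi_0'(1)$ is real and $\Phi_0'(1)\ge C^{-1}\|f\|^2$.
\end{lemma}

{\it Proof.} We have $2\Phi_0'(1)=\langle(G_1-G_2)f,\gamma f\rangle$, where the operators $G_j=a_j(L_j+1)^{-1/2}$ are bounded, positive and self-adjoint in $L^2(\Gamma)$. They act separately on each component of $\Gamma$. Consider a component on which $\gamma=1$; on the others, exchange the indices. There $a_1>a_2$, and $c_1<c_2$ by (1.6). Since $n_j=a_j^2/c_j$, also $n_1>n_2$.

By (2.3) with $\zeta=1$ we have $G_j^{-2}=(S_ja_j^{-1})^2=a_j^{-2}(L_j+1)+O_1(h)$. Hence, for $g\in H^1$,
$$\|G_j^{-1}g\|^2=\int\left(n_j^{-2}|h\nabla_\Gamma g|^2+a_j^{-2}|g|^2\right)+O(h)\|g\|_1^2.$$
So there is $\delta>0$ such that $(1+\delta)\|G_1^{-1}g\|\le\|G_2^{-1}g\|$ for all small $h$. This means that $(1+\delta)G_1^{-1}G_2$ is a contraction. Passing to the adjoint we get $G_1^2\ge(1+\delta)^2G_2^2$, and (F3) yields $G_1-G_2\ge\delta G_2$. Finally, $\langle G_2g,g\rangle=\|(L_2+1)^{-1/4}g\|_{{\cal H}_2}^2\ge C^{-1}\|g\|_{-1/2}^2$. Summing over the components and using (4.4) completes the proof.
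\eproof

\begin{lemma}
If $\gamma$ is constant, then $\im\Phi(1)=0$. In general $|\im\Phi(1)|\le Ce^{-\beta/h}\|f\|^2$ with a constant $\beta>0$.
\end{lemma}

{\it Proof.} Fix $j$, drop it from the notation, and take $\zeta=1$. The form $\langle{\cal N}\cdot,\cdot\rangle$ is then Hermitian, which proves the first statement. In general let $f_\pm$ be the part of $f$ on $\Gamma_\pm=\{\gamma=\pm1\}$. Then $\im\langle{\cal N}f,\gamma f\rangle=2\,\im\langle{\cal N}f_-,f_+\rangle$.

Choose real $\psi,\chi\in C^\infty(\overline\Omega)$ with $\psi=0$ on $\Gamma_-$, $\chi=1$ on $\Gamma_+$, and $\psi=1$ near ${\rm supp}\,\chi$. Choose $\beta>0$ so that $2\beta^2c|\nabla\psi|^2\le n$. Let $u=Kf_-$ and $v=e^{\beta\psi/h}u$. The functions $u$ and $e^{2\beta\psi/h}u$ have the same trace, so
$$\en{u}^2=\re B\left(u,e^{2\beta\psi/h}\overline u\right)=\en{v}^2-\frac{\beta^2}h\int_\Omega c|\nabla\psi|^2|v|^2\ge\frac12\en{v}^2.$$
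Since $u=e^{-\beta/h}v$ near ${\rm supp}\,\chi$, we obtain
$$|\langle{\cal N}f_-,f_+\rangle|=\left|B\left(u,\chi\overline{Kf_+}\right)\right|\lesssim e^{-\beta/h}\en{Kf_-}\,\en{Kf_+}.$$
By (3.2), (3.4) and (4.4), $\en{Kf_\pm}^2=\langle{\cal N}f_\pm,f_\pm\rangle\lesssim\|f\|_1\|f\|\lesssim\|f\|^2$.
\eproof

Take the imaginary part of (4.5). For small $h$, Lemma 4.2 lets us absorb the remainder, which leaves
$$|\tau|\,\|f\|^2\lesssim|\im\Phi(1)|.$$
If $c_1-c_2$ has one sign on $\Gamma$, then $\gamma$ is constant by (1.6), so $\tau=0$ and $\lambda$ is real. In general Lemma 4.3 gives $|\im\lambda|=h^{-2}|\tau|\lesssim h^{-2}e^{-\beta/h}$. For large $|\lambda|$ this is (1.7) with a smaller $\beta$. Theorems 1.1 and 1.2 are proved.
\eproof

\end{document}
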